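# Bounded Treewidth, Idempotent Embeddings, and Finite-Valued Transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equivalence of nondeterministic transducers is undecidable. The classical remedy is *finite valuedness*: the number of outputs per input must be bounded by a constant. For copyless transducers that read words, this property is decidable, and every $k$-valued transducer is a union of $k$ unambiguous ones. For transducers from trees to words, both questions have remained open, already for visibly pushdown transducers.

We answer both. We view a transducer as a multiple context-free grammar and analyze it with the idempotent embedding maps that Aiswarya, Baumann, Saivasan, Schütze and Zetzsche used to compute downward closures. This shows that finite valuedness of copyless tree-to-word transducers is decidable, and in randomized polynomial time for fixed width. We also show that every $k$-valued tree-to-word transducer, even one that copies, is effectively a union of $k$ unambiguous ones.

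As a consequence, finite valuedness and finite-valued equivalence are decidable for visibly pushdown transducers, and for nondeterministic MSO transductions from graphs of bounded treewidth to words.

## 1 Introduction

**Finite-valued transducers.** Equivalence is undecidable already for nondeterministic one-way word transducers [13]. A transducer is *$k$-valued* if each input has at most $k$ outputs, and *finite-valued* if it is $k$-valued for some $k$. For one-way transducers, three classical theorems make this restriction useful:

1. Finite valuedness is decidable [21].
2. A $k$-valued transducer is a union of $k$ unambiguous ones [22].
3. Equivalence of finite-valued transducers is decidable [8].

Alur and Deshmukh [3] asked for the same theorems for copyless streaming string transducers (SST), which capture the word transductions definable in monadic second-order logic (MSO). Muscholl and Puppis [14] proved the third. Filiot, Jecker, Löding, Muscholl, Puppis and Winter [10] proved the first two.

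**From words to trees.** Structured documents and executions of recursive programs are nested words or trees. A basic transducer model for them is the *visibly pushdown transducer* (VPT). Filiot, Raskin, Reynier, Servais and Talbot [11] showed in 2010 that $k$-valuedness of VPT is decidable for a given $k$. To our knowledge, all three statements above have been open for VPT since then, and hence also for MSO transductions from trees to words. The proofs in [10] rest on a notion of delay between runs that is measured along the input word, and we know of no counterpart for trees.

**Multiple context-free grammars.** Aiswarya, Baumann, Saivasan, Schütze and Zetzsche [1] showed that the word languages of MSO-definable systems of bounded special treewidth are those of multiple context-free grammars (MCFG). They then computed downward closures by tracking *embedding maps*, which record where the entries of a nonterminal end up higher in a derivation tree. By Ramsey's theorem, a tall tree contains consecutive segments with the same idempotent map. Such segments pump in a simple way, and cutting them out leads to trees of bounded height. We apply this idea to transducers, which [1] does not consider.

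**Contributions.** Our *first main result* is that finite valuedness of copyless tree-to-word transducers is decidable. We turn the tree cutting of [1] into a congruence of finite index on runs, which takes over the role of the delay. We then show that a transducer is finite-valued exactly if moving a nondeterministic choice between congruent places never changes the output.

Our *second main result* is that every $k$-valued tree-to-word transducer is effectively a union of $k$ unambiguous ones. Hence equivalence of finite-valued transducers is decidable. This part is algebraic and allows copying, so it also covers copyful SST.

**Application I: visibly pushdown transducers.** All three classical theorems hold for VPT, and finite valuedness of VPT is in $\mathsf{coRP}$.

**Application II: bounded treewidth.** Finite valuedness and finite-valued equivalence are decidable for nondeterministic MSO transductions from graphs of bounded treewidth to words or ordered trees. Equivalence was known to be decidable for deterministic transductions [9].

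**Structure of the paper.** Section 2 fixes notation and Section 3 states the results. Section 4 develops pumping, Section 5 decides finite valuedness, and Section 6 proves the decomposition. Section 7 contains the applications. The appendix gives short proofs of two known facts.

**Related work.** The closest work is [10]. It also pumps loops with idempotent skeletons, and its W-patterns, which go back to Weber [21], are the ancestors of our switches. On word inputs, its complexity bounds are better than ours. Seidl [18] treated finite-valued bottom-up transducers whose outputs are trees, a model without concatenation. Boundedness of the number of *runs* is understood for tree automata and visibly pushdown automata [6, 12, 17], and we use Seidl's criterion [17].

We borrow several other tools. Lexicographic selection of runs appears in [10, 16]. Encoding words by numbers or polynomials is standard [15, 19], and our equivalence tests follow Seidl, Maneth and Kemper [19]. Irreducible components serve as states of a deterministic automaton in the work of Bell and Smertnig [4] on weighted automata.

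## 2 Preliminaries

**Transducers.** A *transducer* $T$ has a ranked input alphabet $\Sigma$, a nonempty output alphabet $\Gamma$, finitely many nonterminals with arities $\ge 0$, and a start nonterminal $S$ of arity 1. It has finitely many productions

$$A(s_1,\dots,s_n)\leftarrow\sigma\big(B_1(\bar X_1),\dots,B_m(\bar X_m)\big).$$

Here $\sigma\in\Sigma$ has rank $m$, the $\bar X_i$ are disjoint lists of distinct variables, and the $s_j$ are words over $\Gamma$ and these variables.

A *run* is a derivation tree, with nodes labelled by productions. Its *input* is the tree formed by the symbols $\sigma$. Its *yield* is the tuple of words computed bottom-up by substitution. A run $\rho$ with root $S$ is *accepting*, and we write $\mathrm{out}(\rho)$ for its yield. The set of outputs of accepting runs with input $t$ is $T(t)$. The transducer is *unambiguous* if each input has at most one accepting run.

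We call $T$ *copyless* if, in every production, each variable occurs at most once in $s_1\cdots s_n$. It is *lossless* if each variable occurs exactly once. Without its input symbols, a copyless transducer is an MCFG [20]; see [2] for related models. As in [1], the *dimension* $d$ is the largest arity, the *rank* $r$ is the largest $m$ (but at least 1), and the *width* is $dr$.

A copyless transducer can be made lossless at the cost of a factor $2^d$, by projecting each nonterminal to the entries that reach the output [1, 20]. We may also allow several start nonterminals, or assume that $S$ occurs in no body: add a fresh start nonterminal with copies of the relevant productions.

A *refinement* of $T$ is a transducer whose nonterminals can be mapped to those of $T$ so that start goes to start and productions go to productions. A refinement $T'$ satisfies $T'(t)\subseteq T(t)$, and it is copyless if $T$ is.

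**Example 2.1.** Let $\mathsf{cons},a,\bot$ have ranks $2,1,0$. Let $B$ be a nonterminal of arity 0 that has a run on every tree, and take

$$S(X)\leftarrow\mathsf{cons}(B,S(X)),\qquad S(X)\leftarrow\mathsf{cons}(C(X),B),$$
$$C(aX)\leftarrow a(C(X)),\qquad C(\varepsilon)\leftarrow\bot.$$

On a list with elements $a^{n_1}\bot,\dots,a^{n_m}\bot$, the outputs are $a^{n_1},\dots,a^{n_m}$. So this transducer is not finite-valued. If $C$ is restricted to the inputs $\bot$ and $a\bot$, it becomes 2-valued, although the number of runs stays unbounded.

**Contexts and embedding maps.** A *hole* is a leaf that is labelled by a nonterminal and yields a tuple $(X_1,\dots,X_n)$ of fresh variables. A *context* is a run with one hole. We write $\gamma\delta$ for the result of plugging $\delta$ into the hole of $\gamma$. The part of a tree between a node and one of its descendants, including the side subtrees, is a *segment*. A *loop at $A$* is a context whose root and hole both carry $A$. The bare hole counts as a loop.

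If $T$ is lossless, the *embedding map* $e_\gamma$ of a context $\gamma$ sends $i$ to the index of the entry of its yield that contains $X_i$. Thus $e_{\gamma\delta}=e_\gamma\circ e_\delta$.

For contexts with the same root and hole nonterminals, we write $\gamma\approx\gamma'$ if $\mathrm{out}(\beta\gamma\alpha)=\mathrm{out}(\beta\gamma'\alpha)$ whenever $\beta\gamma\alpha$ is an accepting run. This equivalence is preserved by composition on either side.

**Products.** The nonterminals of $T^j$ are $j$-tuples of nonterminals of $T$, with arities added. Its productions are $j$-tuples of productions with the same input symbol. A run of $T^j$ is thus a $j$-tuple of runs on one input, and embedding maps act coordinatewise.

**Words as numbers.** Let $b=|\Gamma|+1$ and identify $\Gamma$ with $\{1,\dots,b-1\}$. Reading a word in base $b$ gives an injective map $\mathrm{val}\colon\Gamma^*\to\mathbb N$ with

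$$\mathrm{val}(UV)=\mathrm{val}(U)\,b^{|V|}+\mathrm{val}(V).\tag{1}$$

The *code* of $U$ is $(\mathrm{val}(U),b^{|U|})$. Every production acts on codes as a polynomial map.

**Known facts.** We freely use that MSO-definable tree languages are effectively regular. We need three further facts. The first two are proved in the appendix in the form stated here.

**Fact 2.2** ([17]; see also [6, 12]). *Suppose that the number of accepting runs per input of a finite tree automaton is unbounded. Then there are states $p,q$, runs $g_1,g_*,g_2$ on a common input context with (root, hole) states $(p,p),(p,q),(q,q)$, and $\beta,\alpha$ such that the runs $\beta g_1^ig_*g_2^j\alpha$, for $i,j\ge0$, are accepting and pairwise distinct.*

Call a nonterminal of arity 2 *diagonal* if it derives only pairs of the form $(U,U)$.

**Fact 2.3** (cf. [19]). *It is decidable whether a nonterminal of an MCFG $H$ is diagonal. If $H$ has width $\omega$, there is a randomized test that runs in time $|H|^{O(1)}2^{O(\omega)}$, always accepts diagonal nonterminals, and rejects all others with probability at least $1/2$.*

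A *polynomial grammar* has finitely many nonterminals, each with a space $\mathbb Q^n$, and finitely many productions. Each production is a polynomial map from the product of the spaces of its body to the space of its head.

**Fact 2.4** ([5, 19]). *It is decidable whether a given polynomial vanishes on all vectors derivable from a given nonterminal of a polynomial grammar.*

## 3 Main results

We begin with the decision problem.

**Theorem 3.1.** *Finite valuedness of copyless transducers is decidable. For a transducer $T$ of width $\omega$, it can be decided with one-sided error in randomized time $|T|^{O(1)}2^{\mathrm{poly}(\omega)}$. For fixed width, the problem is in $\mathsf{coRP}$.*

**Decomposition and equivalence.** The next two theorems do not assume that transducers are copyless.

**Theorem 3.2.** *Given a $k$-valued transducer $T$, where $k\geq1$, one can compute unambiguous refinements $T_1,\dots,T_k$ of $T$ such that $T(t)=T_1(t)\cup\dots\cup T_k(t)$ for all $t$.*

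**Theorem 3.3.** *Given a finite-valued transducer $T$ and an arbitrary transducer $T'$, one can compute $\max_t|T(t)|$ and decide whether $T'(t)\subseteq T(t)$ for all $t$. In particular, equivalence of finite-valued transducers is decidable.*

**Visibly pushdown transducers.** VPT translate into transducers of width 2, which gives the following.

**Corollary 3.4.** *Finite valuedness of VPT is in $\mathsf{coRP}$. Every $k$-valued VPT is effectively a union of $k$ unambiguous VPT. Inclusion and equivalence of finite-valued VPT are decidable.*

**Bounded treewidth.** Nondeterministic MSO transductions also translate into our model.

**Corollary 3.5.** *Given $\ell$ and a nondeterministic MSO transduction from graphs to words or ordered trees, one can decide whether it is finite-valued on the graphs of treewidth at most $\ell$. For transductions that are finite-valued on this class, inclusion and equivalence on this class are decidable.*

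## 4 Pumping along idempotent embeddings

In this section and the next, $T$ is lossless. Two loops $\lambda,\mu$ at the same nonterminal are *compatible* if they have the same embedding map and this map is idempotent. We pump by replacing $\lambda$ with $\lambda(\mu\lambda)^n$. Keeping $\lambda$ at both ends makes one formula for the yield valid for all $n$, including $n=0$.

### 4.1 Pumping Families

A *pumping family* consists of accepting runs $\rho(n_1,\dots,n_m)$, for $n_i\ge0$. They arise from a single run by replacing disjoint segments $\lambda_1,\dots,\lambda_m$ with $\lambda_i(\mu_i\lambda_i)^{n_i}$, where $\lambda_i$ and $\mu_i$ are compatible.

**Lemma 4.1.** *For every pumping family there is a rational polynomial $P$ such that $\mathrm{val}(\mathrm{out}(\rho(\bar n)))=P(b^{n_1},\dots,b^{n_m})$ for all $\bar n\in\mathbb N^m$.*

*Proof.* Let $\lambda,\mu$ be compatible with map $e$, and let $U_j$ be entry $j$ of the yield of $\lambda$. If $j\notin\mathrm{Img}(e)$, then $U_j$ contains no variable. Hence it is entry $j$ of the yield of $\lambda(\mu\lambda)^n$ for every $n$.

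If $j\in\mathrm{Img}(e)$, then $e(j)=j$, so entry $j$ of the yield of $\lambda\mu$ contains $X_j$ exactly once. Any other variable $X_i$ in that entry satisfies $e(i)=j\ne i$, so $i\notin\mathrm{Img}(e)$. Substituting $U_i$ for these variables leaves a word $L_jX_jR_j$ with $L_j,R_j\in\Gamma^*$. By induction, entry $j$ of the yield of $\lambda(\mu\lambda)^n=(\lambda\mu)^n\lambda$ is $L_j^nU_jR_j^n$.

No variable occurs under an exponent. So $\mathrm{out}(\rho(\bar n))$ is a fixed concatenation of constant words and powers $V^{n_i}$. For $V\ne\varepsilon$,

$$b^{|V^n|}=(b^n)^{|V|}\qquad\text{and}\qquad\mathrm{val}(V^n)=\mathrm{val}(V)\,\frac{(b^n)^{|V|}-1}{b^{|V|}-1}.$$

The claim now follows from (1). ∎

**Corollary 4.2.** *Consider pumping families with the same parameters $\bar n$.*

(a) *If two of them have equal outputs whenever all $n_i$ are sufficiently large, then they have equal outputs for all $\bar n$.*

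(b) *Suppose that for each $\bar n$, two of $\rho_0(\bar n),\dots,\rho_k(\bar n)$ have equal outputs. Then there are $i<j$ such that $\rho_i(\bar n)$ and $\rho_j(\bar n)$ have equal outputs for all $\bar n$.*

*Proof.* A polynomial that vanishes on a product of infinite sets is zero. For (a), apply this to the difference of the two polynomials. For (b), apply it to $\prod_{i<j}(P_i-P_j)$, so that one factor is zero. ∎

We obtain a cancellation law.

**Lemma 4.3.** *Let $\lambda,\mu$ be compatible. If $\mu\lambda\gamma\approx\mu\lambda\gamma'$, then $\lambda\gamma\approx\lambda\gamma'$. If $\gamma\lambda\mu\approx\gamma'\lambda\mu$, then $\gamma\lambda\approx\gamma'\lambda$.*

*Proof.* The first hypothesis gives $\lambda(\mu\lambda)^n\gamma\approx\lambda(\mu\lambda)^n\gamma'$ for $n\ge1$. The second gives $\gamma\lambda(\mu\lambda)^n\approx\gamma'\lambda(\mu\lambda)^n$ for $n\ge1$. For each choice of $\beta$ and $\alpha$, Corollary 4.2(a) extends the equality of outputs to $n=0$. ∎

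### 4.2 A Congruence of Finite Index

Consider runs of $T^j$ with at most one hole. A *pump move* replaces a segment $\lambda$ that does not contain this hole with $\lambda\mu\lambda$, where $\mu$ is any loop compatible with $\lambda$. Let $\sim$ be the equivalence generated by pump moves. It preserves the root and hole nonterminals and the embedding map.

The next lemma is our version of the tree cutting in [1].

**Lemma 4.4.** *The relation $\sim$ has finitely many classes, and each class is a regular tree language.*

*Proof.* Colour each pair of nodes on a branch by their nonterminals and the embedding map between them. By Ramsey's theorem, every sufficiently tall run has seven nodes on a branch all of whose pairs have the same colour. These nodes carry the same nonterminal, and the common map is idempotent.

At most one of the six segments between them contains the hole. So there are three consecutive, nonempty, pairwise compatible loops $\lambda,\mu,\lambda'$ that do not contain it. Now

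$$\lambda\mu\lambda'\ \sim\ \lambda\mu(\lambda'\lambda\lambda')\ =\ \big(\lambda(\mu\lambda')\lambda\big)\lambda'\ \sim\ \lambda\lambda'.$$

Thus every sufficiently tall run is equivalent to one with fewer nodes. It follows that every class contains a run of bounded height.

Replacing a subtree by an equivalent one preserves the class. Hence the classes, together with a sink for ill-formed trees, are the states of a deterministic bottom-up automaton. ∎

## 5 Finite valuedness is decidable

**Challenges.** By Fact 2.2, unboundedly many runs come from a movable position at which a run passes from one loop to another. One would like to say that $T$ is finite-valued exactly if moving this position never changes the output.

Example 2.1 rules out both obvious readings. Moving the position between identical copies of a context does not change the output there, although the transducer is not finite-valued. Moving it between arbitrary contexts changes the output even in the 2-valued variant.

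**Solution.** We move the position between $\sim$-equivalent contexts. This relation is fine enough to preserve outputs in every finite-valued transducer. It is also coarse enough for a tree automaton to recognize.

### 5.1 Switches

A *type* consists of nonterminals $A,B$, possibly equal, and idempotent maps $e,f$ on their respective entries. Fix a type.

- A *pair loop* is a context $w=(w_1,w_2)$ of $T^2$, where $w_1$ is a loop at $A$ with map $e$, and $w_2$ is a loop at $B$ with map $f$.
- A *crossing* is a context $c=(c_1,c_*,c_2)$ of $T^3$, where $(c_1,c_2)$ is a pair loop, and $c_*$ has root $A$ and hole $B$.
- A *switch* is a triple $x=(u,c,v)$, where $u,v$ are pair loops and $c$ is a crossing.

A switch defines three contexts with the same input:

$$x_1=u_1c_1v_1,\qquad x_*=u_1c_*v_2,\qquad x_2=u_2c_2v_2.$$

Pair loops are closed under composition. In particular, $\bar x=(x_1,x_2)$ is a pair loop.

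For switches $x,y$ of the same type, we write $x\rhd y$ if

$$x_*\,w_2\,y_2\ \approx\ x_1\,w_1\,y_*\qquad\text{for every pair loop }w.$$

The two sides read the same input. The left side passes from $A$ to $B$ inside $x$, and the right side does so inside $y$.

Two switches are *neighbours* if one arises from the other by a single pump move in one of its three components. Pumping a bare hole changes nothing, so every switch is its own neighbour. We say that $T$ satisfies the *exchange condition* if, for every type, $x\rhd y$ holds for all ordered pairs of neighbours.

**Proposition 5.1.** *$T$ is finite-valued if and only if it satisfies the exchange condition.*

We prove the two directions in turn, and then show how to check the condition.

### 5.2 The Condition Is Necessary

**Lemma 5.2.** *If $T$ is $k$-valued, then it satisfies the exchange condition.*

*Proof.* Let $x,y$ be neighbours, related by the move from $\lambda$ to $\lambda\mu\lambda$. Let $z^{(n)}$ be the switch with $\lambda(\mu\lambda)^n$ in that place. Then $x$ and $y$ are $z^{(0)}$ and $z^{(1)}$, in some order. Put $z=z^{(0)}$.

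Fix a pair loop $w$, a context $\beta$ with root $S$ and hole $A$, and a run $\alpha$ with root $B$. Write $W^{(m)}=w(\bar zw)^m$ and consider the sequence

$$W^{(m_0)}\ z^{(n_0)}\ W^{(m_1)}\ z^{(n_1)}\cdots z^{(n_k)}\ W^{(m_{k+1})}.$$

For $0\le i\le k$, let $\rho_i$ be the accepting run obtained as follows. Take coordinate $1$ of all factors before $z^{(n_i)}$, then $z^{(n_i)}_*$, then coordinate $2$ of all later factors. Place the result between $\beta$ and $\alpha$.

These are $k+1$ pumping families in the parameters $\bar m,\bar n$. For each value of the parameters, they have a common input, so two of them have equal outputs. By Corollary 4.2(b), there are $i<j$ such that $\rho_i$ and $\rho_j$ always have equal outputs.

Choose $n_i,n_j\in\{0,1\}$ so that $z^{(n_i)}=x$ and $z^{(n_j)}=y$, and set all other $n_l$ to 0. Note that $W^{(m)}\bar zW^{(m')}=W^{(m+m'+1)}$. By varying $\bar m$, we therefore see that

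$$\beta\,W_1^{(M)}x_*W_2^{(M')}y_2W_2^{(M'')}\alpha\qquad\text{and}\qquad\beta\,W_1^{(M)}x_1W_1^{(M')}y_*W_2^{(M'')}\alpha$$

have equal outputs for all $M,M',M''\ge k$. By Corollary 4.2(a), this also holds for $M=M'=M''=0$. Since $\beta$ and $\alpha$ were arbitrary,

$$w_1\,x_*w_2y_2\,w_2\ \approx\ w_1\,x_1w_1y_*\,w_2.$$

The contexts $x_*$ and $x_1$ begin with the same loop, which is compatible with $w_1$. Likewise, $y_2$ and $y_*$ end with the same loop, which is compatible with $w_2$. So Lemma 4.3 removes the outer $w_1$ and $w_2$. This proves $x\rhd y$. ∎

### 5.3 The Condition Is Sufficient

For switches, let $x\sim y$ mean that corresponding components are $\sim$-equivalent.

**Lemma 5.3.** *If $T$ satisfies the exchange condition, then $x\sim y$ implies $x\rhd y$.*

*Proof.* Equivalent switches are connected by a chain of neighbours, so it suffices to show that $\rhd$ is transitive. Suppose $x\rhd y\rhd z$, and let $w$ be a pair loop. For $n\ge1$, put $w'=w(\bar yw)^{n-1}$. Then

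$$x_*w_2y_2w'_2z_2\ \approx\ x_1w_1y_*w'_2z_2\ \approx\ x_1w_1y_1w'_1z_*.$$

In other words, $x_*\,w_2(y_2w_2)^n\,z_2\approx x_1\,w_1(y_1w_1)^n\,z_*$ for all $n\ge1$. Corollary 4.2(a) gives the case $n=0$. Hence $x\rhd z$. ∎

Call two accepting runs *exchangeable* if they are, in either order,

$$\beta\,x_*w_2y_2\,\alpha\qquad\text{and}\qquad\beta\,x_1w_1y_*\,\alpha$$

for some switches $x\sim y$ and some pair loop $w$ of a common type. Exchangeable runs have the same input.

Fix a linear order on productions. Compare two runs on the same input at the first node, in preorder, where they differ. An accepting run is *reduced* if it is not exchangeable with a smaller run.

**Lemma 5.4.** *There is a bound $K$ such that every input has at most $K$ reduced runs.*

*Proof.* Exchangeability of two runs on one input is MSO-definable. A formula guesses the type and the eight nodes on a branch that delimit the components of $x$, $w$ and $y$. It uses set quantifiers to guess the coordinates that appear in neither run. By Lemma 4.4, it can determine the $\sim$-class of each of the seven segments. These classes decide whether the segments have the right type and whether $x\sim y$.

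The order on runs is MSO-definable too. So the reduced runs are recognized by a deterministic bottom-up automaton. Guessing a run of $T$ while simulating this automaton gives a tree automaton over $\Sigma$ whose accepting runs correspond bijectively to the reduced runs.

Suppose their number per input is unbounded. Apply Fact 2.2 and project to $T$. This gives loops $g_1$ at $A$ and $g_2$ at $B$, and a context $g_*$ with root $A$ and hole $B$, all with the same input. It also gives $\beta,\alpha$ such that the runs

$$\rho_{i,j}=\beta g_1^ig_*g_2^j\alpha$$

are reduced and pairwise distinct.

Choose $N\ge1$ such that $g_1^N$ and $g_2^N$ have idempotent embedding maps. Put

$$w=(g_1^N,g_2^N),\qquad c=(g_1^N,\ g_*g_2^{N-1},\ g_2^N),\qquad x=(w,c,w).$$

Then $\beta x_*w_2x_2\alpha=\rho_{N,6N-1}$ and $\beta x_1w_1x_*\alpha=\rho_{5N,2N-1}$. These runs are distinct and exchangeable. So the larger one is not reduced, a contradiction. ∎

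*Proof of Proposition 5.1.* One direction is Lemma 5.2. Conversely, assume the exchange condition. By Lemma 5.3, exchangeable runs have equal outputs. So the least run with a given input and a given output is reduced. By Lemma 5.4, $T$ is $K$-valued. ∎

### 5.4 Checking the Condition

The exchange condition involves only single pump moves, so the algorithm never has to construct $\sim$.

**Lemma 5.5.** *In time $|T|^{O(1)}2^{\mathrm{poly}(d)}$, one can construct an MCFG $H$ of dimension $O(d)$ and rank at most $\max(r,9)$, with a nonterminal that is diagonal if and only if $T$ satisfies the exchange condition.*

*Proof.* We generate all pairs

$$\big(\mathrm{out}(\beta x_*w_2y_2\alpha),\ \mathrm{out}(\beta x_1w_1y_*\alpha)\big)\tag{2}$$

in which $x,y$ are neighbours.

Such switches share two components. Their remaining components are $\varphi[\lambda\psi]$ and $\varphi[\lambda\mu\lambda\psi]$. Here $\varphi$ has a hole at the pumped place, and the hole of the component lies either in $\varphi$ or in $\psi$. So an instance of (2) is assembled from nine *parts*: $\alpha,\beta,w,\varphi,\psi,\lambda,\mu$ and the two shared components. Each part is a run of $T$, $T^2$ or $T^3$ with at most two distinguished holes. Each is used at most six times in (2).

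The *shape* of a part consists of its root and hole nonterminals and its yield with all letters of $\Gamma$ erased. Its *fillers* are the possibly empty words obtained by cutting the entries of the yield at the variables. There are $|T|^{O(1)}2^{\mathrm{poly}(d)}$ shapes, and each part has at most $9d$ fillers.

Consider a run with root production $\pi$ and subtrees $\xi_1,\dots,\xi_m$. Its shape is determined by $\pi$ and the shapes of the $\xi_i$. These data also determine how its fillers are concatenated from the letters of $\pi$ and the fillers of the $\xi_i$, each of which is used once. We can therefore give $H$ one nonterminal per shape, which derives six identical copies of the filler tuple of each run of that shape. At most two of the $\xi_i$ contain holes, and the shapes of the others are determined by $\pi$. So the number of productions is within the stated bound.

Whether nine parts form an instance of (2) depends only on their nonterminals and embedding maps, and hence only on their shapes. For every admissible choice of shapes, pumped component and direction of the move, we add one production of rank 9. It assembles the two words of (2) from the fillers, using a separate copy for each occurrence. The common head of these productions derives exactly the pairs (2). ∎

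*Proof of Theorem 3.1.* Make $T$ lossless, and apply Proposition 5.1, Lemma 5.5 and Fact 2.3. ∎

**Remark 5.6.** The diagonal test cannot be avoided; compare the hardness result in [10]. Given an MCFG with a nonterminal $D$ of arity 2, use its productions as input symbols. With a fresh letter $\#$ and a start nonterminal $L$, add $L(\varepsilon)\leftarrow\bot$ and

$$L(X\#Z)\leftarrow\mathsf{cons}(D(X,Y),L(Z)),\qquad L(Y\#Z)\leftarrow\mathsf{cons}(D(X,Y),L(Z)).$$

If $D$ is diagonal, this transducer is 1-valued. Otherwise it has $2^n$ outputs on a list of $n$ copies of a counterexample. So for bounded width, the two problems reduce to each other in deterministic polynomial time.

## 6 Finite-valued transducers can be decomposed

We now prove Theorems 3.2 and 3.3. Let $T$ be $k$-valued and possibly copying, and assume that $S$ occurs in no body. The idea is to maintain, bottom-up, a bounded list of runs that represents all runs. The difficulty is to decide with finite memory which runs to keep.

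We use the Zariski topology over $\mathbb C$. Recall that closed sets have finitely many irreducible components, and that closure commutes with finite products. Products and polynomial images of irreducible sets are irreducible. An irreducible set that is covered by finitely many closed sets lies in one of them.

**Few runs suffice.** If $A$ has arity $n$, the codes of its yields lie in $V_A=\mathbb C^{2n}$. Each context $\beta$ with root $S$ and hole $A$ defines a polynomial $P_\beta$ on $V_A$ that computes $\mathrm{val}$ of the output. Write $a\equiv_Aa'$ if $P_\beta(a)=P_\beta(a')$ for all such $\beta$. This relation is a closed subset of $V_A\times V_A$.

Call two runs with root $A$ *indistinguishable* if the codes of their yields are related by $\equiv_A$. Replacing a subrun by an indistinguishable one gives an indistinguishable run.

**Lemma 6.1.** *There are numbers $K_A$, with $K_S=k$, such that the runs with root $A$ on any one input form at most $K_A$ indistinguishability classes.*

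*Proof.* By Hilbert's basis theorem, finitely many contexts $\beta_1,\dots,\beta_m$ already define $\equiv_A$. As $\alpha$ ranges over the runs with root $A$ on one input, the runs $\beta_i\alpha$ share their input. So $P_{\beta_i}$ takes at most $k$ values on the corresponding codes, and we can take $K_A=k^m$. For $A=S$, the only context is the bare hole. ∎

Let $D(t)$ be the set of nonterminals that have a run on $t$. A *selection* for $t$ is a family of runs $\rho_{A,i}$ on $t$, for $A\in D(t)$ and $1\le i\le K_A$, where $\rho_{A,i}$ has root $A$. Repetitions are allowed. It is *complete* if every run on $t$ is indistinguishable from one of its members.

For a set $D$ of nonterminals, let $Y_D\subseteq\prod_{A\in D}V_A^{K_A}$ consist of the codes of all selections for all trees $t$ with $D(t)=D$.

**A finite automaton that selects runs.** The states are the pairs $(D,Z)$, where $Z$ is an irreducible component of $\overline{Y_D}$. There are finitely many of them.

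Fix a symbol $\sigma$ and states $(D_1,Z_1),\dots,(D_m,Z_m)$ for its children. A *candidate for $A$* consists of a $\sigma$-production with head $A$ and body nonterminals $B_j\in D_j$, together with indices $i_j\le K_{B_j}$. It builds a run from selections for the children, by applying the production to their members $\rho_{B_j,i_j}$. On codes, this is a polynomial map. Let $D$ be the set of nonterminals that have a candidate.

A *choice* $\chi$ assigns a candidate for $A$ to every pair $(A,i)$ with $A\in D$ and $i\le K_A$. It defines a polynomial map $F_\chi$ that sends $\prod_jY_{D_j}$ into $Y_D$. Call $\chi$ *good* at a point if, for each $A\in D$, the value there of every candidate for $A$ is $\equiv_A$-related to the value of some $\chi(A,i)$.

**Lemma 6.2.** *Some choice $\chi$ is good on all of $Z_1\times\dots\times Z_m$. Moreover, $F_\chi$ maps this product into a single component $Z$ of $\overline{Y_D}$.*

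*Proof.* The set $G_\chi$ of points where $\chi$ is good is a finite intersection of finite unions of closed sets. So it is closed.

At a point of $\prod_jY_{D_j}$, all candidates describe runs on a single tree $\sigma(t_1,\dots,t_m)$. By Lemma 6.1, some choice is good there. Hence the finitely many sets $G_\chi$ cover $\prod_jY_{D_j}$, and therefore also its closure $\prod_j\overline{Y_{D_j}}$.

The irreducible set $\prod_jZ_j$ thus lies in one $G_\chi$. Its image under $F_\chi$ is an irreducible subset of $\overline{Y_D}$, so it lies in one component. ∎

We fix such $\chi$ and $Z$, and let the transition lead to $(D,Z)$. This defines a deterministic bottom-up automaton. To make the construction effective, we need one more lemma.

**Lemma 6.3.** *Given a transducer $T'$ and unambiguous transducers $T_1,\dots,T_k$, one can decide whether $T'(t)\subseteq\bigcup_iT_i(t)$ for all $t$.*

*Proof.* Remove from each $T_i$ the nonterminals that occur in no accepting run. Each remaining nonterminal then has at most one run on each tree.

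Construct a polynomial grammar that simulates a run of $T'$ on codes. For each $i$, its nonterminals also record the set $D_i$ of nonterminals of $T_i$ that have a run on the same input. Its vectors also contain the codes of the yields of these unique runs.

At the start nonterminal of $T'$, let $y$ be the value of the output of $T'$, and $y_i$ that of $T_i$. The inclusion holds exactly if $\prod_i(y-y_i)$ always vanishes, where $i$ ranges over the indices for which $D_i$ contains the start nonterminal of $T_i$. The empty product is 1. Now apply Fact 2.4. ∎

*Proof of Theorem 3.2.* Run the automaton on a tree $t$ and apply the choice attached to each transition. By induction, we obtain a state $(D(t),Z)$ and a complete selection whose code lies in $Z$.

For completeness, consider any run on $t$. Replace its immediate subruns by indistinguishable members of the children's selections. The result is built by a candidate. Since the choice is good at this point, the result is indistinguishable from a member of the new selection.

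In particular, if $S\in D(t)$, then $T(t)=\{\mathrm{out}(\rho_{S,i})\mid 1\le i\le k\}$.

Now take nonterminals $(D,Z,A,i)$. For each transition with target $(D,Z)$ and each pair $(A,i)$, include the production of the candidate $\chi(A,i)$, with head $(D,Z,A,i)$ and body nonterminals $(D_j,Z_j,B_j,i_j)$. The nonterminal $(D,Z,A,i)$ has a run on $t$ exactly if the automaton reaches $(D,Z)$. This run is unique and projects to $\rho_{A,i}$. Let $T_i$ have the start nonterminals $(D,Z,S,i)$. Then $T_1,\dots,T_k$ are unambiguous refinements whose union is $T$.

To compute a decomposition, enumerate $k$-tuples of refinements of $T$. Test each for unambiguity by the usual product construction, and apply Lemma 6.3 with $T'=T$. We have just shown that this search terminates. ∎

*Proof of Theorem 3.3.* For each $k$, we can decide $k$-valuedness by applying Fact 2.4 to $T^{k+1}$ and the polynomial $\prod_{i<j}(y_i-y_j)$ in the values of the outputs. So we can find the least such $k$. Then we decompose $T$ by Theorem 3.2, using the empty union if $k=0$, and apply Lemma 6.3. ∎

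## 7 Applications: nested words and bounded treewidth

**Visibly pushdown transducers.** A VPT reads well-nested words over calls and returns. On a call it pushes one stack symbol, and on a return it pops one. Each transition also changes the state and appends a word to the output.

*Proof of Corollary 3.4.* A nonempty well-nested word factors uniquely as $cUrV$, where the call $c$ matches the return $r$. Encode it by the tree with root $\langle c,r\rangle$ whose subtrees encode $U$ and $V$. Encode the empty word by $\bot$.

Take a nonterminal $[p,q]$ of arity 1 for every pair of states, and productions $[p,p](\varepsilon)\leftarrow\bot$. Consider a transition $p\to p'$ that reads $c$ and writes $O$, and a transition $p''\to q'$ that reads $r$ and writes $O'$. If they use the same stack symbol, add for every $q$ the production

$$[p,q](OXO'Y)\leftarrow\langle c,r\rangle\big([p',p''](X),\,[q',q](Y)\big).$$

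The start nonterminals are the $[p,q]$ with $p$ initial and $q$ final. This transducer has polynomial size and width at most 2, and it defines the same relation up to the encoding. So Theorems 3.1 and 3.3 apply.

It remains to turn an unambiguous refinement back into a VPT. Its states are the nonterminals. A state is final if it has a $\bot$-production. On a call $c$ in state $A$, the VPT guesses a production $A(OXO'Y)\leftarrow\langle c,r\rangle(B(X),C(Y))$. It pushes this production, writes $O$, and enters $B$. On the return $r$ in a final state, it pops the production, writes $O'$, and enters $C$. Accepting runs correspond bijectively, so Theorem 3.2 gives the decomposition. ∎

Some definitions of VPT also permit internal letters and unmatched calls and returns. These reduce to the case above by replacing each such letter with a fresh matched pair. The replacement is injective. VPT can be translated along it in both directions without changing the number of runs, since a VPT can track whether its stack is empty and can guess and verify which calls stay unmatched.

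**MSO transductions.** A nondeterministic MSO transduction to words first guesses values for finitely many set parameters, subject to a domain formula. Further formulas then select, label and linearly order some elements of a fixed number of copies of the input [7].

The next lemma is a form of the known correspondence between MSO and copyless registers [2]. We prove it by the method of pieces, with which [1] obtains its grammars.

**Lemma 7.1.** *From a nondeterministic MSO transduction from ranked trees to words, one can compute a copyless transducer that defines the same relation.*

*Proof.* Add the parameter values to the node labels. Each output position is a copy of an input node. A *piece* of a node $v$ is a maximal interval of output positions that come from the subtree at $v$.

The successor relation of the output is MSO-definable. So it is recognized by a deterministic bottom-up automaton, say with $n$ states, on trees with two marked output positions. Consider two positions from the subtree at $v$ whose successors come from outside this subtree. If marking either one as the first position leads to the same state at $v$, then they have the same successor, so they are equal. Hence $v$ has at most $n+1$ pieces.

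List the pieces of each node in output order. The pieces of $v$ are concatenations of the pieces of its children, each used once, and boundedly many letters produced at $v$. There are finitely many such concatenation patterns. Since the number of pieces is bounded, MSO can express that the domain formula holds and that every node is annotated with its correct pattern.

Take a tree automaton for these annotated trees, and let its states also record the number of pieces. These states are our nonterminals, and the accepting ones are the start nonterminals. Each transition gives a production with its pattern and its original input symbol. If the root has no piece, the start production outputs $\varepsilon$. ∎

*Proof of Corollary 3.5.* We use two facts from [7]. First, the graphs of treewidth at most $\ell$ are the values of the terms over a computable finite signature, and the map from a term to the incidence structure of its value is a parameterless MSO transduction. Second, MSO transductions are effectively closed under composition.

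Compose the given transduction with the value map. The outputs on a term are then exactly the outputs on the graph it denotes. So finite valuedness, inclusion and equivalence are unchanged. If the outputs are ordered trees, compose further with their bracketed serialization, which is an injective MSO transduction. Now apply Lemma 7.1 and Theorems 3.1 and 3.3. ∎

## 8 Conclusion

The three classical theorems on finite-valued transducers extend to copyless tree-to-word transducers, and in particular to VPT. The idempotent embeddings behind the downward closure construction of [1] give a congruence of finite index on runs, and this congruence suffices to characterize finite valuedness.

Our polynomial-time algorithm is randomized, but only in the diagonal test. We give no complexity bound for decomposition or equivalence, whereas for copyless SST elementary bounds are known [10].

Theorems 3.2 and 3.3 allow copying, while Theorem 3.1 does not, because Lemma 4.1 fails when a loop duplicates an entry. We leave open whether finite valuedness is decidable for copying transducers, even on word inputs.

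## A Unbounded ambiguity

*Proof of Fact 2.2.* Remove the states that occur in no accepting run, and let $n$ states remain. Either of the following patterns gives the conclusion.

(i) There are states $p\ne q$ and runs of kinds $(p,p)$, $(p,q)$, $(q,q)$ on one context.

(ii) There are two distinct runs of kind $(p,p)$ on one context. In this case, take one as $g_1=g_2$ and the other as $g_*$.

Suppose neither occurs. Colour each segment of an input tree by the set of (root, hole) pairs of its runs. By Ramsey's theorem, a sufficiently tall tree has consecutive nonempty segments $C_1,\dots,C_{2n+1}$ of the same colour $E$, with $E\circ E=E$. We claim that deleting $C_{n+1}$ preserves the number of accepting runs.

Take a run on either tree. Some state $p$ repeats among the $n+1$ borders of $C_1,\dots,C_n$. Some state $p'$ repeats among those of $C_{n+2},\dots,C_{2n+1}$. Then $(p,p),(p,p'),(p',p')\in E$, so $p=p'$ because (i) does not occur.

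Every state $q$ at a border between two occurrences of $p$ satisfies $(p,q),(q,p)\in E$. Hence $(q,q)\in E$, and again $q=p$. So the run has state $p$ at both ends of $C_{n+1}$, or at the place where that segment was deleted.

Since $(p,p)\in E$ and (ii) does not occur, $C_{n+1}$ has exactly one run of kind $(p,p)$. Deleting and inserting this run are inverse bijections, which proves the claim. Thus every tree has as many accepting runs as some tree of bounded height, and their number is bounded. ∎

## B The diagonal test

*Proof of Fact 2.3.* Put $h(U)=(\mathrm{val}(U),b^{|U|},1)$. By (1), $h(UV)$ is bilinear in $h(U)$ and $h(V)$. Represent a tuple $(U_1,\dots,U_n)$ by the vector $h(U_1)\otimes\dots\otimes h(U_n)\in\mathbb Z^{3^n}$.

A copyless production acts on these vectors as a multilinear map with integer coefficients. An unused variable contributes its last coordinate, which is 1. Moreover, $\mathrm{val}(U)-\mathrm{val}(V)$ is a linear form in $h(U)\otimes h(V)$.

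For each nonterminal, consider the span of the vectors derivable by trees of height at most $i$. By multilinearity, bases for height $i+1$ can be computed from bases for height $i$. If $H$ has dimension $d$, the spans stabilize after at most $N=3^d|H|$ rounds. The given nonterminal is diagonal exactly if the linear form vanishes on its final span. Over $\mathbb Q$, this is a deterministic algorithm.

For the randomized test, perform the same computation modulo a random prime. A diagonal nonterminal always passes. Otherwise, there is a counterexample $(U,V)$ of height at most $N$, whose words have length $|H|^{O(N)}$. So the nonzero integer $\mathrm{val}(U)-\mathrm{val}(V)$ has at most $|H|^{O(N)}$ prime factors. A random prime with $\mathrm{poly}(N)$ bits avoids them with probability at least $1/2$.

Each production is evaluated on $2^{O(\omega)}$ tuples of basis vectors per round, which gives the stated running time. ∎
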